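\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\g}{\mathfrak g}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ent}{\operatorname{Ent}}

\begin{document}

\title[Radial measures on Carnot groups.]{Poincar\'e and isoperimetric inequalities for radial measures on Carnot groups.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Does the measure $e^{-N^p}dx$ on a Carnot group satisfy a Poincar\'e inequality for every smooth homogeneous norm $N$, once $p$ is large? In step two we show that the answer is yes, and that the exact range is $p\ge2$. On every group of higher step the answer is no: there is a real analytic norm for which no $p$ works. For the norm given by the fundamental solution we find the exact range on every group; it contains all $p$ greater than or equal to the step. The positive results come from two-sided bounds for the Poincar\'e and log-Sobolev constants of radial measures, valid whenever the unit ball of $N$ is a John domain.
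\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a Carnot group of step $r\ge2$, identified through the exponential map with its Lie algebra $\g=\g_1\oplus\dots\oplus\g_r$. We fix a scalar product for which the layers are orthogonal and an orthonormal basis $X_1,\dots,X_m$ of $\g_1$. Elements of $\g$ act as left invariant vector fields, $\nabla f=(X_1f,\dots,X_mf)$ and $\Delta=\sum X_i^2$. We write $\delta_R$ for the dilations and $d$ for the Carnot--Carath\'eodory distance.

A \emph{norm} is a continuous function $N$ on $G$, positive away from $0$, with $N(\delta_Rx)=RN(x)$. It is \emph{smooth} if it is $C^\infty$ away from $0$. By a \emph{radial measure} we mean a probability measure
\begin{equation}\label{eqmu}
\mu(dx)=Z^{-1}e^{-V(N(x))}\,dx ,
\end{equation}
where $V:[0,\infty)\to[0,\infty)$ is convex, $V(0)=0$ and $V\not\equiv0$. When $V(t)=t^p$, $p\ge1$, we write $\mu_p$. For $1\le q<\infty$, let $C_q(\mu)$ and $C_{LS}(\mu)$ be the best constants in the $L^q$ Poincar\'e and the log-Sobolev inequalities
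\begin{equation}\label{eqineq}
\|f-\mu(f)\|_{L^q(\mu)}\le C_q(\mu)\,\|\nabla f\|_{L^q(\mu)},\qquad
\Ent_\mu(f^2)\le C_{LS}(\mu)\,\mu(|\nabla f|^2).
\end{equation}
Test functions are always bounded and Lipschitz for $d$. We say that $\mu$ has \emph{discrete spectrum} if the operator associated with the closure of the form $\mu(|\nabla f|^2)$ has compact resolvent.
\medskip

In Euclidean space such measures are treated by tensorization. One separates the law of the radius from a fixed angular law, proves an inequality for the latter and integrates it against the former. This is Bobkov's method \cite{Bob}. Cattiaux, Guillin and Wu \cite{CGW} extended it to super-Poincar\'e and log-Sobolev inequalities, using in particular $L^1$ inequalities for the angular law.

On a Carnot group the orbits of the dilations are not horizontal, and $\nabla N$ has zeros whenever $N$ is smooth. The study of $\mu_p$ in this setting was started by Hebisch and Zegarli\'nski \cite{HZ}. They treated $N=d(0,\cdot)$ on Heisenberg groups and showed that the log-Sobolev inequality fails for smooth norms. For the Poincar\'e inequality, the results known to us concern particular norms.
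\begin{itemize}
\item For the Kaplan norm on H-type groups it holds if $p\ge2$ (Inglis \cite{Ing}). On M\'etivier groups the spectrum is discrete exactly when $p>2$ (Bruno and Calzi \cite{BC}).
\item Bou Dagher and Zegarli\'nski treated norms of Kaplan type in step two \cite{BDZ1}, and the norm given by the fundamental solution on some anisotropic Heisenberg groups \cite{BDZ2}. Qiu \cite{Qiu} obtained optimal isoperimetric inequalities for norms of Kaplan type.
\item Chatzakou, Federico and Zegarli\'nski \cite{CFZ1,CFZ2} reached arbitrary step for specially chosen norms, for which $|\nabla N|$ has an explicit lower bound.
\end{itemize}
The heat kernel measure, which is not radial, is accessible through gradient bounds for the semigroup; see \cite{LY} for arbitrary step. The works above leave open the general question (see \cite{BDZ1,CFZ2}): \emph{does $\mu_p$ satisfy a Poincar\'e inequality for every smooth norm once $p$ is large compared with the step, and what is the threshold?}
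\medskip

To state the answer, let $H(x)=\frac12(X_iX_jN+X_jX_iN)(x)$ be the horizontal Hessian of a smooth norm, and set
\[
\Sigma=\{x:\ N(x)=1,\ YN(x)=0\ \text{ for all }Y\in\g_1\oplus\g_2\},\qquad
\lambda(N)=\max_{x\in\Sigma}\lambda_{\min}(H(x)),
\]
with $\lambda(N)=-\infty$ if $\Sigma=\emptyset$. We denote the isoperimetric profile by $I_\mu$.

\begin{theorem}\label{thmA}
Let $N$ be a smooth norm and $1\le q<\infty$.
\begin{enumerate}
\item If $\lambda(N)<0$, then $C_q(\mu_p)<\infty$ if and only if $p\ge2$, and the spectrum is discrete if and only if $p>2$. For $p\ge2$,
\[
I_{\mu_p}(t)\asymp t\,\ln^{\frac12-\frac1p}(1/t),\qquad 0<t\le1/2 .
\]
\item If $\lambda(N)>0$, then $C_q(\mu)=\infty$ for every radial measure \eqref{eqmu}.
\item In step two every smooth norm is in case (1). On every group of step $r\ge3$ both cases occur, and the real analytic norm of Hebisch and Sikora is in case (2).
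\end{enumerate}
\end{theorem}

Every Carnot group carries a canonical smooth norm, the \emph{gauge} $\Gamma^{1/(2-Q)}$, where $\Gamma$ is the fundamental solution of $-\Delta$ and $Q$ is the homogeneous dimension. No formula for it is available in general.

\begin{theorem}[Example \ref{exgauge}]\label{thmB}
Let $N$ be the gauge of $G$. Let $k$ be the least integer such that the horizontal derivatives of $N$ of orders $1,\dots,k$ have no common zero; then $2\le k\le r$. For $1\le q<\infty$, $C_q(\mu_p)<\infty$ if and only if $p\ge k$, and the spectrum is discrete if and only if $p>k$. For $p\ge k$ one has $I_{\mu_p}(t)\asymp t\ln^{\frac1k-\frac1p}(1/t)$ on $(0,1/2]$.
\end{theorem}

The positive statements are special cases of a result which needs no smoothness. For $j\ge1$, let $\rho_j$ be the supremum of the radii of the $d$-balls contained in the shell $\{j-1\le V(N)<j\}$.

\begin{theorem}[Theorems \ref{thmpoinc}, \ref{thmspec} and \ref{thmls}]\label{thmC}
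Assume that $\{N<1\}$ is a John domain for $d$. There are $c,C>0$, depending only on $G$ and $N$, such that every radial measure satisfies
\[
c\,\sup_j\rho_j\le C_q(\mu)\le Cq\,\sup_j\rho_j,\qquad
c\,\sup_j j\rho_j^2\le C_{LS}(\mu)\le C\,\sup_j j\rho_j^2 .
\]
The spectrum is discrete if and only if $\rho_j\to0$. In particular $C_q(\mu_p)<\infty$ for all $p\ge r$.
\end{theorem}

We follow the scheme of \cite{Bob,CGW}, with the solid ball in place of the sphere. Indeed $\mu$ is the law of $\delta_RY$, where $Y$ is uniform on $\{N<1\}$ and $R$ is independent of $Y$. Section \ref{secball} gives the $L^1$ inequality that we need for $Y$. In Section \ref{secpoinc} we integrate it against a discretized law of $R$; a comparison between two concentric balls replaces the missing radial derivative. Section \ref{secls} deals with isoperimetry and entropy. Section \ref{secsmooth} contains a criterion for the John property and the negative result, and Section \ref{secex} the examples.

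Unlike \cite{Bob,CGW}, we do not track the dimension. We also do not classify all the norms with $\lambda(N)=0$; see Remark \ref{remborder}.
\medskip

\textbf{Additional notations.}
Balls $B(x,s)$ are open and taken for $d$. Their volume is $|B(x,s)|=|B(0,1)|s^Q$. We put $\Omega=\{N<1\}$ and $S=\{N=1\}$. The constants $c,C$ depend only on $G$ and $N$ unless we say otherwise. In statements about $\mu_p$ they may depend on $p$. The symbol $\asymp$ denotes two-sided bounds with such constants. Finally
\[
\mu^+(A)=\liminf_{h\to0}\frac{\mu(d(\cdot,A)<h)-\mu(A)}h,\qquad
I_\mu(t)=\inf\{\mu^+(A):\ \mu(A)\in\{t,1-t\}\}.
\]

\section{The uniform measure on the unit ball.}\label{secball}

The set $\Omega$ is a \emph{John domain} if there is $a\in(0,1]$ such that each $x\in\Omega$ is joined to $0$ by a curve $\gamma$, parametrized by arclength from $x$, with $B(\gamma(t),at)\subset\Omega$ for all $t$. We assume this in Sections \ref{secball} to \ref{secls}.

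Such a curve has length at most $T=d(0,\Omega^c)/a$, and we let it rest at $0$ until time $T$. After a dilation, each point $x$ of $U=\delta_R\Omega$ is the origin of a $1$-Lipschitz curve $\gamma_x:[0,TR]\to U$ with $\gamma_x(TR)=0$ and $B(\gamma_x(t),at)\subset U$. Taking $t=s/2$ we see that
\begin{equation}\label{eqcork}
U\cap B(x,s)\ \text{ contains a ball of radius } as/2\qquad(x\in U,\ 0<s\le TR).
\end{equation}

We shall use Jerison's inequality \cite{Jer}: if $B$ has radius $s$ and $f_B$ is the mean of $f$ on $B$, then
\begin{equation}\label{eqjer}
\int_B|f-f_B|\le Cs\int_B|\nabla f| .
\end{equation}
The next lemma follows from the usual chain of balls argument, and its first part is classical (see \cite{HK}).

\begin{lemma}\label{lemball}
Let $U=\delta_R\Omega$.
\begin{enumerate}
\item For every $f$ there is a number $b$ with $\int_U|f-b|\le CR\int_U|\nabla f|$.
\item Let $0<\sigma\le TR$ and $0<\theta\le1$. Let $E\subset U$ satisfy $|E\cap B|\ge\theta|B|$ for every ball $B\subset U$ of radius $a\sigma$. Then
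\[
\int_U|f|\le\frac C\theta\left(\sigma\int_U|\nabla f|+\int_E|f|\right).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $x\in U$ and $0<\sigma\le TR$. Put $t_i=(1-a/4)^i\sigma$ and $B_i=B(\gamma_x(t_i),at_i)$. Then $B_i\subset U\cap B(x,2t_i)$, and $B_i\cap B_{i+1}$ contains $B(\gamma_x(t_{i+1}),at_i/2)$. Since $f_{B_i}\to f(x)$, inequality \eqref{eqjer} gives
\[
|f(x)-f_{B_0}|\le\sum_{i\ge0}|f_{B_{i+1}}-f_{B_i}|\le
\Phi(x):=C\sum_{i\ge0}t_i^{1-Q}\int_{U\cap B(x,2t_i)}|\nabla f| .
\]
By Fubini's theorem $\int_U\Phi\le C\sigma\int_U|\nabla f|$. If $\sigma=TR$, the ball $B_0$ does not depend on $x$, and (1) follows. In the situation of (2),
\[
|f_{B_0}|\le\frac1{\theta|B_0|}\left(\int_{B_0}|f-f_{B_0}|+\int_{E\cap B_0}|f|\right)
\le\frac C{\theta\sigma^Q}\int_{U\cap B(x,2\sigma)}\big(\sigma|\nabla f|+|f|\mathbf 1_E\big).
\]
Add the two bounds and integrate in $x$.
\end{proof}

\section{Poincar\'e inequalities for radial measures.}\label{secpoinc}

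For $j\ge1$ define $R_j$ by $V(R_j)=j$, and let $R_0=0$. By convexity $R_j/j$ is non-increasing. Put
\[
\Omega_j=\{N<R_j\},\qquad A_j=\Omega_j\setminus\Omega_{j-1},\qquad
\nu_j(dx)=Z^{-1}e^{-j}\mathbf 1_{\Omega_j}(x)\,dx .
\]
Thus $\rho_j>0$ is the inradius of $A_j$, and the density of $\mu$ varies by a factor at most $e$ on $A_j$. Summing a geometric series on each $A_j$ and using $R_j\le jR_1$, we get
\begin{equation}\label{eqmix}
\mu\asymp\sum_{j\ge1}\nu_j,\qquad Z\asymp R_1^Q,\qquad \mu(A_j)\le Cj^Qe^{-j}.
\end{equation}
Note also that $\rho_1\asymp R_1$. We write $\rho^*_J=\sup_{j>J}\rho_j$.

\subsection{Comparing two concentric balls.}

The point of the next lemma is that $C_0$ does not depend on $K$.

\begin{lemma}\label{lemstep}
There are constants $C_0=C_0(G,N)$ and $C'=C'(G,N,K)$ such that, for all integers $K\ge1$ and $j\ge2K$,
\[
\int_{\Omega_j}|f|\le C'\Big(\max_{j-K<i\le j}\rho_i\Big)\int_{\Omega_j}|\nabla f|+C_0\int_{\Omega_{j-K}}|f| .
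\]
\end{lemma}

\begin{proof}
Let $\rho$ be the maximum in the statement and $\sigma=(4/a)^{K+1}\rho$. We have $R_j\le2R_{j-K}$.

Suppose first that $\sigma\ge TR_{j-K}$. Since $|\Omega_j|\le2^Q|\Omega_{j-K}|$, for every number $b$
\[
\int_{\Omega_j}|f|\le(1+2^Q)\int_{\Omega_j}|f-b|+2^Q\int_{\Omega_{j-K}}|f| .
\]
Lemma \ref{lemball}(1) concludes, because $R_j\le2\sigma/T$.

Suppose now that $\sigma<TR_{j-K}$, and let $B=B(y,a\sigma)\subset\Omega_j$. We construct nested balls
\[
B(y_i,s_i)\subset\Omega_{j-i},\qquad s_i=(a/4)^i\,a\sigma/2,\qquad 0\le i\le K,
\]
starting from $y_0=y$. If $i<K$, then $s_i/2=(4/a)^{K-i}\rho>\rho_{j-i}$. So $B(y_i,s_i/2)$ is not contained in $A_{j-i}$, and it contains a point $z\in\Omega_{j-i-1}$. By \eqref{eqcork}, $\Omega_{j-i-1}\cap B(z,s_i/2)$ contains a ball of radius $s_{i+1}$. This is the next ball.

In the end we have a point $y_K\in\Omega_{j-K}\cap B(y,a\sigma/2)$. We apply \eqref{eqcork} to it once more, now at the large scale $s=a\sigma/2$. It follows that $\Omega_{j-K}\cap B$ contains a ball of radius $a^2\sigma/4$. Hence Lemma \ref{lemball}(2) applies with $E=\Omega_{j-K}$ and $\theta=(a/4)^Q$.
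\end{proof}

From now on $K$ is fixed so that $C_0e^{-K}\le1/2$. For $j\ge 2K$ the lemma gives
\[
\nu_j(|f|)\le C\rho^*_{j-K}\,\nu_j(|\nabla f|)+\tfrac12\,\nu_{j-K}(|f|).
\]
We sum over $j>J$ and absorb the finite quantity $\frac12\sum_{j>J}\nu_j(|f|)$. This yields, for all $J\ge2K$,
\begin{equation}\label{eqtail}
\sum_{j>J}\nu_j(|f|)\le C\rho^*_{J-K}\,\mu(|\nabla f|)+\sum_{J-K<j\le J}\nu_j(|f|).
\end{equation}
This estimate takes the place of the $U$-bounds of \cite{HZ}.

\subsection{Application to the Poincar\'e constant and the spectrum.}

Lower bounds will come from the following test functions. If $B(y,s)\subset A_j$, let $\varphi=(s/6-d(y,\cdot))_+$. Then $|\nabla\varphi|\le\mathbf 1_{B(y,s/6)}$ almost everywhere, and $\varphi\ge s/12$ on $B(y,s/12)$. Hence, for all $q\ge1$,
\begin{equation}\label{eqbump}
\|\varphi\|_{L^q(\mu)}\ge cs\,\|\nabla\varphi\|_{L^q(\mu)},\qquad
\mu(\varphi\ne0)\le e\,6^{-Q}\mu(A_j)\le\min(1/2,\ Cj^Qe^{-j}).
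\end{equation}
We also note that, for any $f$,
\begin{equation}\label{eqhalf}
\mu(f\ne0)\le1/2\quad\Longrightarrow\quad\|f\|_{L^q(\mu)}\le3\,\|f-\mu(f)\|_{L^q(\mu)} ,
\end{equation}
because integrating over $\{f=0\}$ gives $|\mu(f)|\le2\|f-\mu(f)\|_{L^q(\mu)}$.

\begin{theorem}\label{thmpoinc}
For $1\le q<\infty$ we have $c\,\sup_j\rho_j\le C_q(\mu)\le Cq\,\sup_j\rho_j$.
\end{theorem}

\begin{proof}
The lower bound follows from \eqref{eqbump} and \eqref{eqhalf}. For the upper bound, let $b$ be given by Lemma \ref{lemball}(1) for $\Omega_{2K}$. Since $R_{2K}\le2KR_1\le C\rho_1$, we have
\[
\sum_{j\le2K}\nu_j(|f-b|)\le C\rho_1\,\mu(|\nabla f|).
\]
Together with \eqref{eqtail} for $J=2K$, this gives $\mu(|f-b|)\le C\rho^*_0\,\mu(|\nabla f|)$. The left side only decreases if $b$ is replaced by a median of $f$. If $f$ has median $0$, we apply this inequality to $f|f|^{q-1}$ and use H\"older's inequality. We obtain $\|f\|_{L^q(\mu)}\le Cq\rho_0^*\|\nabla f\|_{L^q(\mu)}$, which is enough.
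\end{proof}

\begin{theorem}\label{thmspec}
The spectrum is discrete if and only if $\rho_j\to0$.
\end{theorem}

\begin{proof}
If $\rho_j\not\to0$, then \eqref{eqbump} provides infinitely many functions with disjoint supports and bounded Rayleigh quotients. Conversely, apply \eqref{eqtail} to $f^2$ and average over $L<J\le2L$. For $L\ge 2K$ we get
\[
\mu\big(f^2\mathbf 1_{\Omega_{2L}^c}\big)\le C\left(\rho^*_{L-K}+\frac1L\right)\mu(f^2+|\nabla f|^2).
\]
If $\rho_j\to0$, the tails are therefore uniformly small on the unit ball of the form domain. This ball is relatively compact in $L^2_{\rm loc}$ by the subelliptic Rellich theorem \cite{HK}, so it is relatively compact in $L^2(\mu)$.
\end{proof}

\section{Isoperimetric and logarithmic Sobolev inequalities.}\label{secls}

\subsection{General profiles.}

\begin{proposition}\label{propiso}
Let $0\le\alpha\le1$ and $M_\alpha=\sup_jj^\alpha\rho_j<\infty$. Then $I_\mu(t)\ge cM_\alpha^{-1}\,t\ln^\alpha(1/t)$ for $0<t\le1/2$.
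\end{proposition}

\begin{proof}
Let $\mu(f\ne0)\le t$ and $J=\lfloor\frac12\ln(1/t)\rfloor$. For $j\le J$,
\[
|\{f\ne0\}\cap\Omega_j|\le Ze^Jt\le CR_1^Q\sqrt t .
\]
This is at most half the volume of a ball of radius $a\sigma$, if $\sigma=C_1R_1t^{1/(2Q)}$ with $C_1$ large. There is $t_0=t_0(G,N)\in(0,1/4)$ such that $t\le t_0$ implies $\sigma\le TR_1$ and $J\ge2K$. Lemma \ref{lemball}(2) with $E=\{f=0\}\cap\Omega_j$ then gives $\nu_j(|f|)\le C\sigma\nu_j(|\nabla f|)$ for $j\le J$. With \eqref{eqtail} we obtain
\begin{equation}\label{eqsmall}
\mu(|f|)\le C\big(\rho^*_{J-K}+\rho_1t^{1/(2Q)}\big)\mu(|\nabla f|)\le CM_\alpha\ln^{-\alpha}(1/t)\,\mu(|\nabla f|).
\end{equation}

Now let $\mu^+(A)<\infty$ and $f_h=(1-d(\cdot,A)/h)_+$. As $h\to0$ we have $\mu(f_h\neq \mathbf 1_A)\to0$ and $\liminf\mu(|\nabla f_h|)\le\mu^+(A)$. Suppose that $\mu(A)\in\{t,1-t\}$. If $t\le t_0/2$, apply \eqref{eqsmall}, with $2t$ in place of $t$, to $f_h$ or to $1-f_h$. If $t>t_0/2$, apply Theorem \ref{thmpoinc} with $q=1$ to $f_h$.
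\end{proof}

\begin{theorem}\label{thmls}
We have $C_{LS}(\mu)\asymp\sup_jj\rho_j^2$.
\end{theorem}

\begin{proof}
On a metric probability space, the bound $I_\mu(t)\ge\kappa\,t\ln^{1/2}(1/t)$ on $(0,1/2]$ implies a log-Sobolev inequality with constant $C/\kappa^2$, where $C$ is universal (see \cite{BZ}). The gradient there is the metric slope, which equals $|\nabla f|$ almost everywhere by Pansu's theorem. So the upper bound is Proposition \ref{propiso} with $\alpha=1/2$. For the lower bound, Jensen's inequality and \eqref{eqbump} give
\[
\Ent_\mu(\varphi^2)\ge\mu(\varphi^2)\ln\frac1{\mu(\varphi\ne0)}\ge c\,js^2\,\mu(|\nabla\varphi|^2).\qedhere
\]
\end{proof}

\subsection{Powers of the norm.}

For $0<\eps\le1$ let $w(\eps)$ be the inradius of $\{1-\eps\le N<1\}$. For $\mu_p$ we have $R_j=j^{1/p}$, so that
\begin{equation}\label{eqrho}
\rho_j=j^{1/p}\,w(\eps_j),\qquad \eps_j=1-(1-1/j)^{1/p}\in\Big[\frac1{pj},\frac1j\Big].
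\end{equation}
If $1-\eps\le N(x)<1$ and $\eps\le1/2$, the point $\delta_{1/N(x)}x\in S$ is at Euclidean distance at most $C\eps$ from $x$. Its $d$-distance from $x$ is then at most $C\eps^{1/r}$. Hence $w(\eps)\le C\eps^{1/r}$ for every norm, and $\sup_j\rho_j<\infty$ when $p\ge r$. This completes the proof of Theorem \ref{thmC}.

\begin{corollary}\label{corpower}
Assume that $\Omega$ is a John domain and $w(\eps)\asymp\eps^{1/k}$ for some $k\ge1$. Then $C_q(\mu_p)<\infty$ if and only if $p\ge k$, and the spectrum is discrete if and only if $p>k$. For $p\ge k$,
\[
I_{\mu_p}(t)\asymp t\,\ln^{\frac1k-\frac1p}(1/t),\qquad 0<t\le1/2 .
\]
\end{corollary}

\begin{proof}
By \eqref{eqrho}, $\rho_j\asymp j^{1/p-1/k}$. Only the upper bound for $I_{\mu_p}$ remains to be proved. For $t$ bounded away from $0$ it follows by using $d$-balls centered at $0$.

For small $t$, choose balls $B(y_j,\rho_j/2)\subset A_j$. The numbers $b_j=\mu_p(B(y_j,\rho_j/4))\asymp e^{-j}\rho_j^Q$ tend to $0$, and consecutive ones are comparable. If $j$ is the last index with $b_j\ge t$, then $b_j\asymp t$ and $j\asymp\ln(1/t)$. So some ball $B(y_j,s)$ with $c\rho_j\le s\le\rho_j/4$ has measure $t$. Its boundary measure is at most $eQt/s$.
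\end{proof}

\section{The case of smooth norms.}\label{secsmooth}

In this section $N$ is smooth, and $\Omega$ is no longer assumed to be a John domain. Write $x=\sum x_j$ with $x_j\in\g_j$. Euler's identity $dN(x)(\sum jx_j)=N(x)$ shows that $dN$ does not vanish. For a word $I=(i_1,\dots,i_j)$ let $X_I=X_{i_1}\cdots X_{i_j}$, and put
\[
a_j(x)=\Big(\sum_{|I|=j}(X_IN(x))^2\Big)^{1/2},\qquad \Lambda(x,s)=\sum_{j=1}^ra_j(x)s^j .
\]
Brackets of length at most $r$ span $\g$, so $a_1+\dots+a_r>0$. Let $k(N)\le r$ be the least $k$ such that $a_1+\dots+a_k>0$ on $S$. The inequality $k(N)\ge 2$ below goes back to \cite{HZ}.

\begin{lemma}\label{lemosc}
There is $s_0>0$ such that, for $1/2\le N(x)\le1$ and $s\le s_0$,
\begin{equation}\label{eqosc}
\max_{d(x,y)\le s}|N(y)-N(x)|\asymp\Lambda(x,s).
\end{equation}
Moreover $w(\eps)\asymp\eps^{1/k(N)}$ and $k(N)\ge2$.
\end{lemma}

\begin{proof}
By Taylor's formula, $N(xh)-N(x)=P_x(h)+O(d(0,h)^{r+1})$ uniformly in $x$. Here $P_x$ is a polynomial of homogeneous degree at most $r$, with $P_x(0)=0$ and $X_IP_x(0)=X_IN(x)$ for $1\le|I|\le r$. On the finite dimensional space of such polynomials, $\max_{d(0,h)\le1}|P(h)|$ and $\sum_I|X_IP(0)|$ are equivalent norms. Applying this to $P_x\circ\delta_s$ gives $\max_{d(0,h)\le s}|P_x(h)|\asymp\Lambda(x,s)$. Since $\Lambda(x,s)\ge cs^r$, the remainder is negligible for small $s$. This proves \eqref{eqosc}.

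Let $k=k(N)$. For $s\le s_0$ we have $\Lambda(x,s)\ge cs^k$ for all $x$ as above, which gives $w(\eps)\le C\eps^{1/k}$. Along one dilation orbit $a_1=\dots=a_{k-1}=0$, and there $\Lambda(x,s)\le Cs^k$. Centering a ball at the point of this orbit where $N=1-\eps/2$ gives $w(\eps)\ge c\eps^{1/k}$.

Finally, let $L_x$ be the differential at $0$ of the left translation by $x$. Consider the map $x\mapsto dN(x)\circ L_x$ from the Euclidean unit sphere to $\g^*\setminus\{0\}$. It is homotopic to $dN$ through $dN(x)\circ L_{tx}$, $0\le t\le1$. In turn $dN$ is linearly homotopic to $x\mapsto\langle x,\cdot\rangle$, since both forms are positive on $\sum jx_j$. So the map has degree one and takes every direction. In particular one of its values vanishes on $\g_1$, which means that $a_1$ has a zero.
\end{proof}

\subsection{A criterion for the John property.}

We call $N$ \emph{balanced} if, for some $c,s_0>0$,
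\begin{equation}\label{eqbal}
N(x)-\min_{d(x,y)\le s}N(y)\ge c\,\Lambda(x,s)\qquad(x\in S,\ s\le s_0).
\end{equation}
By homogeneity, after decreasing $s_0$, the same then holds for $1/2\le N(x)\le1$. This condition is close in spirit to the absence of local minima in the criteria of Helffer and Nier for Euclidean Witten Laplacians \cite{HN}. Chains like the one below are used for nodal domains of harmonic functions; see \cite{LM,LL}.

\begin{proposition}\label{propjohn}
If $N$ is balanced, then $\Omega$ is a John domain.
\end{proposition}

\begin{proof}
Let $u=1-N$ and $D(x)=d(x,\Omega^c)$. Choose $d_*\in(0,s_0]$ such that $0<D(x)\le d_*$ implies $N(x)\ge1/2$. For such an $x$,
\begin{equation}\label{equp}
u(y)\le C\Lambda(x,t)\qquad\text{if } y\in\Omega\text{ and } t\ge\max(D(x),d(x,y)).
\end{equation}
For $t\le s_0$ this follows from \eqref{eqosc}, since the closed ball of radius $t$ contains both $y$ and a point where $N\ge1$. For $t>s_0$ it follows from $u\le1$.

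Start from any $z_0\in\Omega$, and write $D_i=D(z_i)$ and $u_i=u(z_i)$. As long as $D_i\le d_*$, let $z_{i+1}$ minimize $N$ on the closed ball of center $z_i$ and radius $D_i/2$. Then $D_{i+1}\ge D_i/2$. By \eqref{eqbal} and \eqref{equp},
\begin{equation}\label{eqgrow}
u_{i+1}\ge u_i+c\Lambda(z_i,D_i)\ge(1+c')u_i .
\end{equation}
Since $u\le1$, the construction stops at some $z_L$ with $D_L>d_*$.

Let $s_l=D_0+\dots+D_l$. For $i<l\le L$, inequalities \eqref{equp} and \eqref{eqgrow} give
\[
(1+c')^{l-i-1}u_{i+1}\le u_l\le C\Lambda(z_i,s_l)\le C\Big(\frac{s_l}{D_i}\Big)^r\Lambda(z_i,D_i)\le C\Big(\frac{s_l}{D_i}\Big)^ru_{i+1}.
\]
Thus $D_i\le C\beta^{\,l-i}s_l$ with $\beta=(1+c')^{-1/r}<1$. So there is a fixed integer $l_0$ such that $\sum_{i\le l-l_0}D_i\le s_l/2$. Each of the remaining terms of $s_l$ is at most $2^{l_0}D_l$. Hence
\[
s_l\le CD_l\qquad(0\le l\le L).
\]

Join consecutive points by geodesics. Between $z_l$ and $z_{l+1}$, the length travelled since $z_0$ is at most $s_l$ and the distance to $\Omega^c$ is at least $D_l/2$. This is the John condition up to $z_L$, and the length so far is bounded.

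It remains to go from $z_L$ to $0$. The set $\Omega$ is open and connected, and the compact set $\{D\ge d_*\}$ is covered by finitely many balls of radius $d_*/2$ centered in it. So all its points can be joined to $0$ by curves of bounded length which stay at a fixed positive distance from $\Omega^c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}(1)]
Uniformly in $x\in S$,
\[
N(xh)=N(x)+\langle\nabla N(x),h_1\rangle+\langle\ell(x),h_2\rangle+\tfrac12\langle H(x)h_1,h_1\rangle+O(d(0,h)^3),
\]
where $\ell(x)$ represents the form $Y\mapsto YN(x)$ on $\g_2$. Denote the left side of \eqref{eqbal} by $\omega(x,s)$. Taking $h\in\g_1$ of length $s$, opposite to $\nabla N(x)$, gives
\[
\omega(x,s)\ge a_1(x)s-Cs^2 .
\]
Since $\lambda(N)<0$ and $S$ is compact, there is $\kappa>0$ such that at each $x\in S$ one of the following holds:
\[
a_1(x)\ge\kappa,\qquad|\ell(x)|\ge\kappa,\qquad\lambda_{\min}(H(x))\le-\kappa .
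\]
In each case $\omega(x,s)\ge cs^2$ for small $s$. In the first case use the previous bound. In the second take $h\in\g_2$ opposite to $\ell(x)$, with $d(0,h)=s$. In the third take an eigenvector $h\in\g_1$ of length $s$, with the sign for which $\langle\nabla N(x),h\rangle\le0$.

The two lower bounds together give $\omega(x,s)\ge c(a_1(x)s+s^2)\ge c\Lambda(x,s)$. So $N$ is balanced, and $k(N)=2$ by Lemma \ref{lemosc}. We conclude with Proposition \ref{propjohn} and Corollary \ref{corpower}.
\end{proof}

\subsection{Failure of the Poincar\'e inequality.}

The idea is that a positive horizontal Hessian confines the measure to a narrow valley, and that the height of the valley floor has a very small horizontal gradient.

\begin{proof}[Proof of Theorem \ref{thmA}(2)]
Constants may depend on $q$ in this proof. Let $x_0\in\Sigma$ be such that $A=H(x_0)$ is positive definite. Since $[X_i,X_j]N(x_0)=0$, we have $X_iX_jN(x_0)=A_{ij}$. Write $x=x_0h$ and $h=h_1+h'$, with $h'\in\g_2\oplus\dots\oplus\g_r$. Let $|h|$ be the Euclidean length and $n=\dim\g$. Define
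\[
P=N-1-\tfrac12\langle A^{-1}\nabla N,\nabla N\rangle .
\]
Near $h=0$ we have
\[
\nabla N=Ah_1+O(|h'|+|h|^2),\qquad X_iX_jN=A_{ij}+O(|h|),\qquad X_ih'=O(|h|).
\]
The first order terms of $\nabla P$ cancel:
\[
X_iP=X_iN-\sum_{j,l}(X_iX_jN)\,(A^{-1})_{jl}\,X_lN=O(|h|^2).
\]

Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$. For a small fixed $\eta$ and for $\eps\to0$, put
\[
f=\chi(|h_1|/\eta)\,\chi(|h'|/\eps)\,\chi(P/\eps^2).
\]
On the support of $f$ we have $|\nabla N|\ge c|h_1|-C\eps$, and therefore
\begin{equation}\label{eqsupp}
N-1\ge c|h_1|^2-C\eps^2,\qquad|\nabla f|\le C\big(1+|h_1|^2/\eps^2\big).
\end{equation}

At $h=0$ the functions $P$ and $N$ have the same differential $\tau$. It is non-zero and vanishes on $\g_1$. So, if $\eta$ is small, the derivative of $P$ in some fixed direction of the variable $h'$ is bounded below on $\{|h|\le2\eta\}$. For fixed $h_1$, the slice $\{|h'|\le\eps,\ |P|\le\eps^2\}$ thus has volume at most $C\eps^{n-m+1}$. Integrating in $h_1\in\mathbb R^m$ with the help of \eqref{eqsupp}, we get
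\begin{equation}\label{eqnum}
\int|\nabla f|^q\,e^{-(N-1)/\eps^2}dx\le C\eps^{n+1}.
\end{equation}
On the other hand $P$ and $N-1$ are both equal to $\tau(h)+O(|h|^2)$. If $c_1$ is small, then $f=1$ and $N<1$ on the set $\{|h|\le c_1\eps,\ -\eps^2/3\le\tau(h)\le-\eps^2/4\}$. Hence
\begin{equation}\label{eqden}
\int_{\{N<1\}}f^q\,dx\ge c\,\eps^{n+1}.
\end{equation}

Now let $R\to\infty$ and choose $\eps^{-2}=RV'(R)$, where $V'$ is the right derivative. Then $\eps\to0$. By convexity $V(RN)\ge V(R)+(N-1)/\eps^2$, while $V(RN)\le V(R)$ on $\{N<1\}$. So \eqref{eqnum} and \eqref{eqden} show that $F=f\circ\delta_{1/R}$ satisfies
\[
\mu(|\nabla F|^q)\le CR^{-q}\,\mu(F^q).
\]
The support of $F$ lies in $\{N\ge R/2\}$, whose measure tends to $0$. By \eqref{eqhalf}, $C_q(\mu)\ge cR$ for all large $R$.
\end{proof}

\begin{remark}\label{remborder}
The norms decided by Theorem \ref{thmA} are dense among smooth norms. Indeed, let $\lambda(N)=0$ be attained at $x_0$, and put $\psi(x)=|\delta_{1/N(x)}x-x_0|^2$. This function vanishes to second order at $x_0$. Its horizontal Hessian there is positive definite, because the $X_i$ are tangent to $S$ at $x_0$. Hence $\lambda(N(1+t\psi))>0$ for every $t>0$. \hfill$\diamondsuit$
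\end{remark}

\section{Some examples.}\label{secex}

Examples \ref{extwo}, \ref{exhs} and \ref{exgood} prove Theorem \ref{thmA}(3).

\begin{example}\label{extwo}\textbf{Groups of step two.}
Here $\g=\g_1\oplus\g_2$ and $dN\ne0$, so $\Sigma$ is empty for every smooth norm. The John property of smooth domains in step two was already known from Monti and Morbidelli \cite{MM}, who also showed that it can fail in step three.
\end{example}

\begin{example}\label{exhs}\textbf{The Hebisch--Sikora norm.}
Define $N$ by $\sum_jN(x)^{-2j}|x_j|^2=\eta^2$, so that $\Omega$ is a Euclidean ball. This norm is symmetric and real analytic away from $0$. For small $\eta$ it satisfies the triangle inequality \cite{HS}.

Let $r\ge3$, and take $z\in\g_r$ with $|z|=\eta$. Since $z$ is central, $zh=z+h$. For $h\in\g_1\oplus\g_2$ we find
\[
N(zh)=1+\frac{|h|^2}{2r\eta^2}+O(|h|^4).
\]
Thus $z\in\Sigma$ and $\lambda(N)>0$.
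\end{example}

\begin{example}\label{exgauge}\textbf{The gauge.}
Away from $0$ the fundamental solution $\Gamma$ is smooth, positive, harmonic and homogeneous of degree $2-Q$ \cite{Fol,BLU}. Let $N=\Gamma^{1/(2-Q)}$. We use the Harnack inequality \cite{BLU}: there are $\beta\in(0,1)$ and $C$ such that every harmonic $v\ge0$ on $B(x,s)$ satisfies $v\le Cv(x)$ on $B(x,\beta s)$.

Let $x\in S$, let $s$ be small, and let $M=\max_{d(x,y)\le s}\Gamma(y)$. Taking $v=M-\Gamma$ gives
\[
|\Gamma-\Gamma(x)|\le C\,(M-\Gamma(x))\qquad\text{on }B(x,\beta s).
\]
Near $S$, the norm $N$ is a decreasing bi-Lipschitz function of $\Gamma$. So by \eqref{eqosc} the left side of \eqref{eqbal} is at least $c\Lambda(x,\beta s)\ge c\beta^r\Lambda(x,s)$. The gauge is therefore balanced, and \emph{its unit ball is a John domain in every Carnot group}. Theorem \ref{thmB} follows from Lemma \ref{lemosc} and Corollary \ref{corpower}.
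\end{example}

\begin{example}\label{exgood}\textbf{A norm with threshold $2$ on every group.}
Start from the gauge $N$. Put
\[
S_j=\{x\in S:\ a_1(x)=\dots=a_j(x)=0\},\qquad\psi_j=N^{2j-2}a_j^2 .
\]
The function $\psi_j$ is smooth and homogeneous of degree $0$. On $S_j$ we have $\Delta\psi_j=2a_{j+1}^2$, which vanishes only on $S_{j+1}$. By compactness, if $\Delta\psi>0$ on $S_{j+1}$, then $\Delta(\psi+M\psi_j)>0$ on $S_j$ for large $M$. Since $S_r=\emptyset$, a descending induction gives a smooth function $\psi$, homogeneous of degree $0$, with $\Delta\psi>0$ on $S_1$.

Let $v=\Gamma^2(M+\psi)$. Then $\Delta v=2M|\nabla\Gamma|^2+\Delta(\Gamma^2\psi)$, and the last term equals $\Delta\psi$ on $S_1$. For large $M$, both $v$ and $\Delta v$ are thus positive on $S$, and by homogeneity on $G\setminus\{0\}$. The smooth norm $\tilde N=v^{1/(4-2Q)}$ satisfies $\Delta\tilde N<0$ wherever $\nabla\tilde N=0$. Hence $\lambda(\tilde N)<0$, and $e^{-\tilde N^2}dx$ has a spectral gap.

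No smooth norm allows a smaller exponent. Indeed $k(N)\ge2$, and the lower bound of Theorem \ref{thmpoinc} does not use the John property.
\end{example}

\begin{example}\textbf{Polynomial norms on the Engel group.}
A similar valley appears for the most familiar explicit norms. Let $[X_1,X_2]=X_3$ and $[X_1,X_3]=X_4$, the other brackets being zero. In this example $x_1,\dots,x_4$ are the scalar exponential coordinates, and
\[
N^\alpha=(x_1^2+x_2^2)^{\alpha/2}+x_3^{\alpha/2}+x_4^{\alpha/3},\qquad\alpha\in\{12,24,36,\dots\}.
\]
We claim that $C_q(\mu_p)=\infty$ for all $p<\alpha$, although the step is $3$.

The change of variables $y_3=x_3+x_1x_2/2$, $y_4=x_4+x_1x_3/2+x_1^2x_2/6$ preserves volume and gives
\[
X_1=\partial_{x_1},\qquad X_2=\partial_{x_2}+x_1\partial_{y_3}+\frac{x_1^2}2\partial_{y_4},\qquad
x_4=y_4-\frac{x_1y_3}2+\frac{x_1^2x_2}{12}.
\]
For large $R$, let $\eta=R^{-p}$, $b=\eta^{1/\alpha}$ and $\ell=(\eta/b)^{1/2}$, so that $\ell/b\to0$. With $\chi$ as before, put
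\[
f=\chi\Big(\frac{x_1}b\Big)\,\chi\Big(\frac{x_2}b-2\Big)\,\chi\Big(\frac{y_3}{b\ell}\Big)\,\chi\Big(\frac{y_4-1}\eta\Big).
\]
On the support of $f$ we have $|\nabla f|\le Cb^{-1}(1+x_1^2/\ell^2)$. Since $N\ge x_4^{1/3}$, we also have $N^p-1\ge\eta(c\,x_1^2/\ell^2-C)$ there. On the part of the support where $|x_1|\le\ell$, we have $N^p\le1+C\eta$. Integrating against $e^{-N^p/\eta}$, we find that $F=f\circ\delta_{1/R}$ satisfies
\[
\|\nabla F\|_{L^q(\mu_p)}\le\frac{C(q)}{Rb}\,\|F\|_{L^q(\mu_p)} .
\]
Since $Rb=R^{1-p/\alpha}\to\infty$, the claim follows from \eqref{eqhalf}.
\end{example}

\end{document}
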